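\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Schur spaces need not be unique isometric preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
A Banach space $X$ is called a unique predual if every Banach space whose dual is isometric to $X^*$ is isometric to $X$. We show that this does not follow from the absence of copies of $c_0$, from weak sequential completeness, from Pe{\l}czy\'nski's property $(V^*)$, or from the Schur property. In fact, for every separable Banach space $E$ there is a separable Schur space $X$ with property $(V^*)$ such that $X^*$ is isometric to the dual of a space containing $E$ as a $1$-complemented subspace.

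\medskip

\noindent\textbf{Keywords:} isometric predual; norming subspace; Schur property; weak sequential completeness; property $(V^*)$; property $(X)$.

\section{Introduction}

A Banach space $X$ is a \emph{unique predual} if $Y$ is isometric to $X$ whenever $Y^*$ is isometric to $X^*$. The spaces $c_0$ and $c$ show that this can fail. The standard reference on the subject is Godefroy's survey \cite{God}.

Grothendieck proved that $L_1$-spaces are unique preduals. The same was later shown for preduals of von Neumann algebras (Sakai), for $L_1/H^1_0$ (Ando) and for preduals of $JBW^*$-triples (Barton and Timoney, Horn); see \cite{God,Pfi} for references. Pfitzner \cite{Pfi} proved it for all separable $L$-embedded spaces. Very recently, Aliaga, C\'uth and Vico \cite{ACV} added the Lipschitz-free spaces to the list.

Two isomorphic conditions are known to force uniqueness. One is the Radon--Nikod\'ym property (see \cite{God}). The other is property $(X)$ of Godefroy and Talagrand \cite{GT}, which heads the chain
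\[
(X)\ \Longrightarrow\ (V^*)\ \Longrightarrow\ \text{weak sequential completeness}\ \Longrightarrow\ \text{no copy of } c_0 .
\]
For separable Banach lattices the four conditions are equivalent. On the other side, the familiar sources of non-uniqueness, such as $C(K)$-spaces and other $L_1$-preduals, all contain $c_0$. This raises the following problem.

\begin{quote}
\emph{Is every Banach space without copies of $c_0$ a unique predual? Is this true at least for weakly sequentially complete spaces, or for spaces with property $(V^*)$?}
\end{quote}

We know the problem as part of the folklore around \cite{God}, and have not traced its first appearance in print. To the best of our knowledge, none of the three questions has been answered.

The closest earlier results are of two kinds. Talagrand \cite{Tal} constructed a separable Schur space whose bidual contains a $w^*$-Borel element outside the space, and this example separates $(V^*)$ from $(X)$ (see \cite{Pfi}). Failure of $(X)$, however, does not by itself provide a second predual. It is also known that a Schur space and a space containing $c_0$ can have \emph{isomorphic} duals. This follows from Johnson's work on $\ell_1$-sums of finite-dimensional spaces \cite{Joh}, and from the examples of Bourgain and Delbaen \cite{BD}. Those Schur spaces have the Radon--Nikod\'ym property, so they are unique preduals under every equivalent norm.

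We answer all three questions in the negative. Some definitions are needed for the precise statement.

Let $A$ be a real or complex normed space, with closed unit ball $B_A$. A subspace $Z$ of $A^*$ is \emph{norming} if $\|f\|=\sup\{|z(f)|: z\in B_Z\}$ for all $f\in A$. A series $\sum f_n$ in $A$ is \emph{weakly unconditionally Cauchy} (wuC) if the finite sums $\sum\pm f_n$ form a bounded set. A bounded set $W\subseteq A^*$ is a \emph{$V$-set} if
\[
\lim_{n}\ \sup_{z\in W}|z(f_n)|=0
\]
for every wuC series $\sum f_n$ in $A$. A subset of a Banach space $X$ is a \emph{$V^*$-set} if it is a $V$-set in $X^{**}$. The space $X$ has \emph{property $(V^*)$} \cite{Pel} if its $V^*$-sets are relatively weakly compact. It has the \emph{Schur property} if its weakly null sequences are norm null.

Our main result is Theorem~\ref{th-main}. For every real or complex separable Banach space $E$, it provides separable Banach spaces $X$ and $Y$ such that:
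\begin{enumerate}
\item[$(i)$] $X^*$ and $Y^*$ are isometric;
\item[$(ii)$] $X$ has the Schur property and property $(V^*)$;
\item[$(iii)$] there is a contractive projection on $Y$ whose range is isometric to $E$ and whose kernel has the Schur property and property $(V^*)$.
\end{enumerate}
Thus a Schur space can share its dual with a space that is universal for separable Banach spaces. We also obtain a dual space with continuum many pairwise non-isomorphic, weakly sequentially complete isometric preduals.

The starting point is an idea of Becerra Guerrero and Mart\'{\i}n \cite[Theorem~2.2]{BM}. They consider two subspaces of a dual space which are in direct sum and are nevertheless both norming. The ball of each is then $w^*$-dense in the dual ball, so a norm estimate can be checked on either of them. In \cite{BM} the sum is an $\ell_1$-sum, and the conclusion is the Daugavet property. We construct such a pair from the even and the odd elements of a group, with a norm that makes the unit ball compact for both induced topologies. Each of the two norming subspaces is then a predual.

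Several other ingredients have known origins. The norm is a variation norm in the tradition of James, restricted by an admissibility condition of Schreier type. Using an iterated limit to avoid weakly Cauchy sequences is suggested by Talagrand's example. Approximating $E$ by finite-dimensional subspaces is Johnson's device. The gliding hump arguments are modelled on those for Lipschitz-free spaces in \cite{Kal,ANPP}.

Section~2 contains the two general criteria that we use. The spaces $X$ and $Y$ are constructed in Section~3, and the Schur property is proved in Section~4. Section~5 collects some consequences.

We write $\N=\{1,2,\dots\}$, and $1_U$ is the indicator function of a set $U$. For $X\subseteq A^*$, we denote by $X_\perp$ the annihilator of $X$ in $A$.

\section{Sufficient conditions for a common dual and for the Schur property}

The following classical fact goes back to Dixmier \cite{Dix}.

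\begin{lemma}\label{lem-dixmier}
Let $A$ be a normed space and let $Z$ be a closed subspace of $A^*$ which separates the points of $A$. If $B_A$ is $\sigma(A,Z)$-compact, then the evaluation map is an isometry from $A$ onto $Z^*$. In particular, $Z$ is norming.
\end{lemma}

With two such subspaces at hand, we can pass to smaller spaces and still keep a common dual.

\begin{prop}\label{prop-common}
Let $Z_0,Z_1\subseteq A^*$ both satisfy the hypotheses of Lemma~\ref{lem-dixmier}. Let $Y\subseteq Z_0$ and $X\subseteq Z_1$ be closed subspaces with $X_\perp=Y_\perp$. Then $X^*$ and $Y^*$ are isometric.
\end{prop}

\begin{proof}
Since $A=Z_1^*$, the Hahn--Banach theorem identifies $X^*$ isometrically with $A/X_\perp$. Since also $A=Z_0^*$, it identifies $Y^*$ with $A/Y_\perp$.
\end{proof}

The terms of a wuC series are bounded and weakly null, so relatively compact sets are $V$-sets. It is immediate from the definition that $V$-sets are preserved by subsets, sums, differences, and adjoints of bounded operators on $A$. Moreover, a set which lies within distance $\eps$ of some $V$-set, for every $\eps>0$, is a $V$-set. We use these facts without further mention.

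\begin{lemma}\label{lem-schur}
Let $X$ be a closed subspace of $A^*$. If every $V$-set contained in $X$ is relatively compact, then $X$ has the Schur property and property $(V^*)$.
\end{lemma}

\begin{proof}
A wuC series in $A$ induces a wuC series in $X^*$. Hence every $V^*$-set of $X$ is a $V$-set in $A^*$, and so it is relatively compact. This gives $(V^*)$.

A wuC series $\sum f_n$ in $A$ also defines a bounded operator $x\mapsto (x(f_n))_n$ from $X$ to $\ell_1$. By Schur's theorem, this operator maps weakly null sequences to norm null sequences. So every weakly null sequence in $X$ is a $V$-set. It is therefore relatively compact, and hence norm null.
\end{proof}

\section{A dual space with two preduals}

From now on $E$ is a fixed separable Banach space. The norms of $E$ and $E^*$ are denoted by $|\cdot|$.

Let $I$ be the set of all intervals $[k,l]=\{k,\dots,l\}$ of $\N$ with $k\le l$, and put
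\[
I_N=\{[k,l]\in I: k\ge N\}\qquad (N\in\N).
\]
A subset of $I$ is \emph{hereditary} if it contains all the subintervals of its members. Let $\F$ be the filter of those $F\subseteq I$ such that, for all but finitely many $k$, one has $[k,l]\in F$ for all but finitely many $l$. Note that $I_N\in\F$ for all $N$.

An \emph{$N$-chain} is a family of pairs $(i_r,j_r)_{r=1}^n$ of members of $I_N$ such that
\[
n\le N\qquad\text{and}\qquad i_1\subseteq j_1\subseteq i_2\subseteq j_2\subseteq\dots\subseteq i_n\subseteq j_n .
\]

\begin{lemma}\label{lem-cauchy}
Let $d$ be a pseudometric on $I_N$ such that $\sum_r d(i_r,j_r)\le c$ for every $N$-chain. Then there is $F\in\F$, contained in $I_N$, whose $d$-diameter is at most $3c/N$.
\end{lemma}

\begin{proof}
For each $k\ge N$ there is $\lambda(k)\ge k$ such that
\[
d([k,l],[k,l'])\le c/N\qquad (l,l'\ge \lambda(k)).
\]
Otherwise we could find $l_1<l_1'<\dots<l_N<l_N'$ with $d([k,l_r],[k,l_r'])>c/N$ for all $r$, and these pairs form an $N$-chain.

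Put $D(k,k')=\liminf_l d([k,l],[k',l])$. There is $K\ge N$ such that $D(k,k')\le c/N$ for all $k,k'\ge K$. Otherwise we could find $N\le k_1<k_1'<\dots<k_N<k_N'$ with $D(k_r,k_r')>c/N$ for all $r$. For large $l$, the intervals
\[
[k_N',l]\subseteq[k_N,l]\subseteq\dots\subseteq[k_1',l]\subseteq[k_1,l]
\]
would then form an $N$-chain with sum greater than $c$.

Let $F=\{[k,l]: k\ge K,\ l\ge\lambda(k)\}$. For two members of $F$ and all large $m$,
\[
d([k,l],[k',l'])\le 2c/N+d([k,m],[k',m]).
\]
Taking the lower limit in $m$ finishes the proof.
\end{proof}

Let $G$ be the group of finite subsets of $I$ under symmetric difference. We write it additively, so $0$ is the empty set, and we identify $i\in I$ with $\{i\}\in G$. Let $G_0$ and $G_1$ consist of the elements of even and of odd cardinality, respectively.

The finite subsets of $I_N$ form a subgroup $H_N$, whose cosets will be called \emph{cells of order $N$}. Thus $s$ and $t$ lie in the same cell of order $N$ exactly when $s\setminus I_N=t\setminus I_N$. Each cell of order $N$ is a union of cells of order $N+1$.

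Let $\Gamma$ be one of $G$, $G_0$, $G_1$, and let $f:\Gamma\to E^*$ be bounded. For a cell $C$ of order $N$ and $i,j\in I_N$, put
\[
d_C(f;i,j)=\sup\{|f(s+i+j)-f(s)|: s\in C\cap\Gamma\}.
\]
Since $C\cap\Gamma$ is invariant under adding $i+j$, this is a pseudometric on $I_N$. Define
\[
v(f)=\sup\ \sum_r d_C(f;i_r,j_r),\qquad \|f\|=\max\{\|f\|_\infty,\,v(f)\},
\]
where the supremum runs over all $N$, all cells $C$ of order $N$, and all $N$-chains.

For $\nu=0,1$, let $A_\nu$ be the space of all $f:G_\nu\to E^*$ with $\|f\|<\infty$. Let $A$ be the space of all $f:G\to E^*$ with $\|f\|<\infty$ such that
\begin{equation}\label{eq-limit}
\lim_{i\to\F}|f(s+i)-f(s)|=0\qquad (s\in G).
\end{equation}
For $s\in G$ and $e\in E$, define $\delta_s\otimes e\in A^*$ by $(\delta_s\otimes e)(f)=\langle f(s),e\rangle$. Put
\[
Z_\nu=\overline{\operatorname{span}}\,\{\delta_s\otimes e: s\in G_\nu,\ e\in E\}\qquad(\nu=0,1).
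\]

\begin{prop}\label{prop-two}
For $\nu=0,1$, restriction to $G_\nu$ is an isometry from $A$ onto $A_\nu$, and $Z_\nu$ satisfies the hypotheses of Lemma~\ref{lem-dixmier}.
\end{prop}

\begin{proof}
Let $f:G\to E^*$ be bounded and satisfy \eqref{eq-limit}. Let $C$ be a cell of order $N$, let $s\in C\setminus G_\nu$, and let $i,j\in I_N$. For $p\in I_N$ we have $s+p\in C\cap G_\nu$, and
\[
f(s)=\lim_{p\to\F}f(s+p),\qquad f(s+i+j)=\lim_{p\to\F}f(s+p+i+j).
\]
Hence $\|f\|_\infty$ and all the numbers $d_C(f;i,j)$ are unchanged when $f$ is restricted to $G_\nu$. In particular, $\|f\|=\|f|_{G_\nu}\|$.

To prove surjectivity, let $h\in B_{A_\nu}$. Given $s\in G$ and $N\in\N$, apply Lemma~\ref{lem-cauchy} to the pseudometric $d_{s+H_N}(h;\cdot,\cdot)$. We get $F_{s,N}\in\F$ of diameter at most $3/N$.

If $s\notin G_\nu$, then $|h(s+i)-h(s+j)|\le 3/N$ for $i,j\in F_{s,N}$. So the norm limit
\[
f(s):=\lim_{i\to\F}h(s+i)
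\]
exists. Put $f=h$ on $G_\nu$. Then \eqref{eq-limit} holds for $s\notin G_\nu$ by definition. If $s\in G_\nu$ and $i\in F_{s,N}$, then
\[
|f(s+i)-f(s)|=\lim_{j\to\F}|h(s+i+j)-h(s)|\le 3/N .
\]
So \eqref{eq-limit} holds everywhere, and the first paragraph gives $f\in B_A$.

It follows that $Z_\nu$ separates the points of $A$. The norm of $A_\nu$ is lower semicontinuous for pointwise $w^*$-convergence on $G_\nu$. Hence $B_{A_\nu}$ is a closed subset of the compact space $(B_{E^*},w^*)^{G_\nu}$. On $B_A$, this topology is $\sigma(A,Z_\nu)$.
\end{proof}

We need two ways of producing elements of $A$. For $R\subseteq I$, let $P_R:G\to G$ be the homomorphism $P_Rs=s\cap R$.

\begin{lemma}\label{lem-operations}
\begin{enumerate}
\item[(a)] Let $K\in\N$, and suppose that $f:G\to E^*$ agrees on each cell of order $K$ with some element of $B_A$, which may depend on the cell. Then $f\in A$ and $\|f\|\le 2K$.
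\item[(b)] Let $R\subseteq I$ be finite and hereditary, and let $f:G\to E^*$ satisfy $\|f\|<\infty$. Then $f\circ P_R\in A$ and $\|f\circ P_R\|\le 3\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\|f\|_\infty\le1$. Condition \eqref{eq-limit} holds because $s+i$ and $s$ lie in the same cell of order $K$ when $i\in I_K$. A cell of order $N\ge K$ is contained in a cell of order $K$, so the corresponding sums in $v(f)$ are at most $1$. For $N<K$, each sum has at most $N$ terms, and each term is at most $2$.

(b) Condition \eqref{eq-limit} holds because $I\setminus R\in\F$. Fix a cell $C$ of order $N$ and an $N$-chain. The set $P_R(C)$ is contained in a cell $C'$ of order $N$. If $j_r\in R$, then $i_r\in R$ and
\[
d_C(f\circ P_R;i_r,j_r)\le d_{C'}(f;i_r,j_r).
\]
If $i_r\notin R$, then $j_r\notin R$ and the pair contributes $0$. At most one pair has $i_r\in R$ and $j_r\notin R$. Therefore $v(f\circ P_R)\le v(f)+2\|f\|_\infty$.
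\end{proof}

We can now define the two spaces. Fix finite-dimensional subspaces $E_1\subseteq E_2\subseteq\cdots$ of $E$ with dense union, and put $E_\infty=E$. For $s\in G\setminus\{0\}$, let $m(s)$ be the smallest left endpoint of a member of $s$, and put $m(0)=\infty$. Define
\begin{align*}
X&=\overline{\operatorname{span}}\,\{\delta_s\otimes e: s\in G_1,\ e\in E_{m(s)}\}\subseteq Z_1,\\
Y&=\overline{\operatorname{span}}\,\{\delta_s\otimes e: s\in G_0,\ e\in E_{m(s)}\}\subseteq Z_0 .
\end{align*}
Both spaces are separable. The only point allowed to carry all of $E$ is $s=0$, and it is even.

A finite sum $z=\sum_s\delta_s\otimes z_s$ with $z_s\in E_{m(s)}$ will be called \emph{elementary}. We say that it is \emph{carried by} $R\subseteq I$ if $z_s=0$ unless $s\subseteq R$. We also use the seminorm
\[
\|z\|_0=\sup\{|z(f)|: f\in B_A,\ f(0)=0\}\le\|z\|\qquad(z\in A^*).
\]

\begin{theorem}\label{th-pair}
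The spaces $X$ and $Y$ have the following properties.
\begin{enumerate}
\item[(a)] $X^*$ and $Y^*$ are isometric.
\item[(b)] $\|x\|\le 3\|x+y\|_0$ for all $x\in X$ and $y\in Y$.
\item[(c)] There is a contractive projection on $Y$ whose range is isometric to $E$ and whose kernel $S$ satisfies $\|y\|\le2\|y\|_0$ for all $y\in S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Propositions \ref{prop-common} and \ref{prop-two}, it suffices to show that $X_\perp=Y_\perp$. Suppose that $f\in A$ satisfies $f(s)\in E_{m(s)}^\perp$ for all $s$ of one parity, and let $t$ have the other parity.

If $t\neq0$, then $m(t+i)=m(t)$ for all $i\in I_{m(t)+1}$. So $f(t)\in E_{m(t)}^\perp$ by \eqref{eq-limit}. If $t=0$, then $f(i)\in E_N^\perp$ for all $i\in I_N$. Hence $f(0)\in E_N^\perp$ for every $N$, that is, $f(0)=0$.

(b) By density, we may assume that $x$ and $y$ are elementary, with only odd and only even terms respectively. Choose a finite hereditary set $R$ carrying both, and let $f\in B_A$. Since $s$ and $s+i+j$ always have the same parity, $\|1_{G_1}f\|\le1$. By Lemma~\ref{lem-operations}(b), the function $g=(1_{G_1}f)\circ P_R$ belongs to $3B_A$. Moreover, $g(0)=0$ and $(x+y)(g)=x(f)$.

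(c) The constant function with value $e^*\in E^*$ belongs to $A$ and has norm $|e^*|$. Testing against constants, we see that $Q(\delta_s\otimes e)=e$ extends to a contraction $Q:Y\to E$. The map $e\mapsto\delta_0\otimes e$ is a contractive right inverse of $Q$. So it is an isometric embedding, and $y\mapsto\delta_0\otimes Qy$ is a contractive projection onto its range.

The kernel $S$ consists of those $y\in Y$ which vanish on the constants. If $y\in S$ and $f\in B_A$, then $y(f)=y(f-f(0))$ and $\|f-f(0)\|\le2$.
\end{proof}

By (a) and (b), $X$ and $Y$ are norming subspaces of the dual of $A/X_\perp$, and they form a topological direct sum. This is our version of the configuration in \cite{BM}.

\section{The Schur property}

Our aim is to show that every $V$-set contained in $X$ or in $Y$ is totally bounded for $\|\cdot\|_0$. The first step confines such a set to finitely many intervals for each left endpoint.

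\begin{lemma}\label{lem-tight}
Let $(z_n)$ be a sequence of elementary functionals forming a $V$-set, and let $\eps>0$. There are positive integers $L_1<L_2<\cdots$ and elementary functionals $z_n'$ carried by
\begin{equation}\label{eq-J}
J=\{[k,l]\in I: l\le L_k\}
\end{equation}
such that $\{z_n':n\in\N\}$ is a $V$-set and $\|z_n-z_n'\|\le\eps$ for all $n$.
\end{lemma}

\begin{proof}
If $U$ is a union of cells of order $K$, then multiplication by $1_U$ is a bounded operator on $A$, by Lemma~\ref{lem-operations}(a). Its adjoint $M_U$ acts on an elementary functional by deleting the terms with $s\notin U$.

We claim that, for each $K$ and each $\eta>0$, there is a finite union $U$ of cells of order $K$ such that
\[
\sup_n\|M_Vz_n\|\le\eta
\]
for every union $V$ of cells of order $K$ that is disjoint from $U$.

Suppose not. Each $z_n$ involves only finitely many cells. So we can recursively find pairwise disjoint finite unions $V_q$ of cells of order $K$, indices $n_q$, and $f_q\in B_A$ such that $|z_{n_q}(1_{V_q}f_q)|>\eta$. By Lemma~\ref{lem-operations}(a), the series $\sum_q1_{V_q}f_q$ is wuC. This contradiction proves the claim.

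We now choose the numbers $L_K$ recursively. Put $U_0=G$ and
\[
U_K=\{s\in G: l\le L_k\text{ for all }[k,l]\in s\text{ with }k\le K\}.
\]
The set $U_{K-1}\setminus U_K$ is a union of cells of order $K+1$, and each of its elements contains some $[K,l]$ with $l>L_K$. When $L_K$ is large, it is therefore disjoint from any prescribed finite union of such cells. By the claim, we can choose $L_K$, larger than its predecessors, so that
\[
\sup_n\|M_{U_{K-1}}z_n-M_{U_K}z_n\|\le2^{-K}\eps .
\]
Obtain $z_n'$ from $z_n$ by deleting the terms with $s\not\subseteq J$. For each $n$, we have $z_n'=M_{U_K}z_n$ for all large $K$. Consequently,
\[
\sup_n\|z_n'-M_{U_K}z_n\|\le2^{-K}\eps\qquad(K=0,1,2,\dots).
\]
The case $K=0$ is the required estimate. Each $\{M_{U_K}z_n:n\in\N\}$ is a $V$-set, so letting $K\to\infty$ shows that $\{z_n':n\in\N\}$ is one too.
\end{proof}

For the next two lemmas, fix a set $J$ as in \eqref{eq-J}. It is hereditary because $(L_k)$ is increasing, and $I\setminus J\in\F$. Put
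\[
R_K=\{[k,l]\in J: l\le K\},\qquad P_K=P_{R_K}.
\]
Each $R_K$ is finite and hereditary.

We call $(g_n)_{n\ge1}\subseteq B_A$ a \emph{block sequence}, relative to positive integers $K_0<K_1<\cdots$, if
\[
g_n\circ P_{K_n}=g_n\quad\text{and}\quad g_n\circ P_{K_{n-1}}=0\qquad(n\ge1).
\]
A subsequence $(g_{n_q})$ is again a block sequence, relative to $K_0<K_{n_1}<K_{n_2}<\cdots$.

\begin{lemma}\label{lem-envelope}
Every block sequence has a subsequence, again denoted by $(g_n)$, with the following property. Put
\[
\varrho(s,t)=\sup_n|g_n(s)-g_n(t)|\qquad(s,t\in G).
\]
If $h:G\to E^*$ is bounded and $|h(s)-h(t)|\le\Lambda\varrho(s,t)$ for all $s,t$, then $h\in A$ and $v(h)\le6\Lambda$.
\end{lemma}

\begin{proof}
Each $g_n(s)$ depends only on $s\cap J$. Hence, for a cell $C$ of order $N$, the number $d_C(g_n;i,j)$ depends on $C$ only through the set $(s\cap J)\setminus I_N$, where $s\in C$. This is a subset of the finite set $J\setminus I_N$. So, for each $K$, there are only finitely many sequences
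\[
\bigl(d_C(g_n;i,j)\bigr)_{n}\qquad\text{with $C$ of order $N\le K$ and $i,j\in R_K\cap I_N$},
\]
and they are bounded. By a diagonal argument we may assume that all of them converge, for every $K$.

Passing to a further subsequence, we may assume that $K_n\ge L_{K_{n-1}}$ for all $n\ge1$, and that
\begin{equation}\label{eq-stable}
d_C(g_m;i,j)\le d_C(g_n;i,j)+1/K_{n-1}
\end{equation}
whenever $m\ge n$, the cell $C$ has order $N\le K_{n-1}$, and $i,j\in R_{K_{n-1}}\cap I_N$.

Let $h$ be as in the statement; by homogeneity we may take $\Lambda=1$. If $i\notin J$, then $\varrho(s+i,s)=0$, so $h$ satisfies \eqref{eq-limit}.

Fix a cell $C$ of order $N$ and an $N$-chain. Pairs with $i_r\notin J$ contribute $0$ to $\sum_rd_C(h;i_r,j_r)$. At most one pair has $i_r\in J$ and $j_r\notin J$, and it contributes at most $2$. The remaining pairs, if any, form an $N$-chain in $J$. Let $[k,l]$ be its largest interval. Then $N\le k$, and all its intervals are contained in $[k,L_k]$.

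Let $n\ge1$ be the least index with $K_n\ge k$. If $1\le m<n$, none of these intervals lies in $R_{K_m}$, so $d_C(g_m;i_r,j_r)=0$. Since $K_{n+1}\ge L_{K_n}\ge L_k$, all of them lie in $R_{K_{n+1}}$. Applying \eqref{eq-stable} with $n+2$ in place of $n$, we get
\[
d_C(h;i_r,j_r)\le\sup_m d_C(g_m;i_r,j_r)\le\sum_{m=n}^{n+2}d_C(g_m;i_r,j_r)+\frac1{K_{n+1}} .
\]
There are at most $N\le K_{n+1}$ such pairs, so together they contribute at most $4$. Thus $v(h)\le6$.
\end{proof}

\begin{lemma}\label{lem-block}
Let $(g_n)$ be a block sequence relative to $(K_n)$. Let $(z_n)$ be a sequence of elementary functionals forming a $V$-set, with $z_n$ carried by $R_{K_n}$. Then $z_n(g_n)\to0$.
\end{lemma}

\begin{proof}
Suppose not. After passing to a subsequence, $|z_n(g_n)|\ge c>0$ for all $n$, and the conclusion of Lemma~\ref{lem-envelope} holds.

For $\eta>0$, let $T_\eta$ be the radial retraction of $E^*$ onto $\eta B_{E^*}$. It is $2$-Lipschitz, so $T_\eta\circ g_n\in A$ and $v(T_\eta\circ g_n)\le2$. We distinguish two cases.

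\smallskip
\emph{Case 1: for every $\eta>0$ there are infinitely many $n$ with $|z_n(T_\eta\circ g_n)|\ge c/2$.}

Put $n_0=0$. Recursively, let $\eta_q=2^{-q}/K_{n_{q-1}}$, and choose $n_q>n_{q-1}$ so that $h_q=T_{\eta_q}\circ g_{n_q}$ satisfies $|z_{n_q}(h_q)|\ge c/2$.

Let $h$ be a finite sum $\sum\pm h_q$. Then $\|h\|_\infty\le\sum\eta_q\le1$. To estimate $v(h)$, fix a cell of order $N$ and an $N$-chain. If $K_{n_q}<N$, then $R_{K_{n_q}}\cap I_N=\emptyset$, and $h_q$ contributes $0$. The first $q\ge1$ with $K_{n_q}\ge N$ contributes at most $2$. Every later $q$ has $K_{n_{q-1}}\ge N$, and contributes at most $2N\eta_q\le2^{1-q}$.

Hence $v(h)\le4$, and $\sum h_q$ is wuC. This contradicts the fact that the $z_n$ form a $V$-set.

\smallskip
\emph{Case 2: there is $\eta>0$ such that $|z_n(T_\eta\circ g_n)|<c/2$ for all large $n$.}

Put
\[
h_n=g_n-T_\eta\circ g_n,\qquad
\chi_n(s)=\max\Bigl\{0,\ 1-\frac1\eta\sup_{m>n}|g_m(s)|\Bigr\},\qquad w_n=\chi_nh_n .
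\]
Then $\|h_n\|_\infty\le1$ and $0\le\chi_n\le1$. With respect to $\varrho$, the function $h_n$ is $3$-Lipschitz and $\chi_n$ is $(1/\eta)$-Lipschitz. So $w_n$ is $(3+1/\eta)$-Lipschitz.

The functions $w_n$ have disjoint supports. Indeed, if $w_m(s)\ne0$, then $|g_m(s)|>\eta$, and so $\chi_n(s)=0$ for all $n<m$. Therefore every finite sum $\sum\pm w_n$ is bounded by $1$ and is $2(3+1/\eta)$-Lipschitz with respect to $\varrho$. By Lemma~\ref{lem-envelope}, $\sum w_n$ is a wuC series in $A$.

If $s\subseteq R_{K_n}$ and $m>n$, then $g_m(s)=g_m(P_{K_{m-1}}s)=0$. Thus $\chi_n(s)=1$ for all such $s$. Consequently,
\[
|z_n(w_n)|=|z_n(h_n)|\ge c/2
\]
for all large $n$, which is again a contradiction.
\end{proof}

\begin{prop}\label{prop-compact}
Every $V$-set contained in $X$ or in $Y$ is totally bounded for $\|\cdot\|_0$.
\end{prop}

\begin{proof}
Suppose that such a set contains a sequence $(z_n)$ with $\|z_n-z_m\|_0\ge6c>0$ for $n\ne m$. First replace $z_n$ by an elementary functional within distance $c/n$. The new sequence is still a $V$-set. Then apply Lemma~\ref{lem-tight} with $\eps=c$. We may thus assume that the $z_n$ are elementary, are carried by a set $J$ as in \eqref{eq-J}, form a $V$-set, and satisfy
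\[
\|z_n-z_m\|_0\ge2c\qquad(n\neq m).
\]

For $K\in\N$, a non-empty set $t\subseteq R_K$, and an elementary $z=\sum_s\delta_s\otimes z_s$, put
\[
\pi_{K,t}(z)=\sum\{z_s: P_Ks=t\}.
\]
If $P_Ks=t\neq0$, then $m(s)\le K$. So $\pi_{K,t}(z)$ lies in the finite-dimensional space $E_K$. The set $\{s:P_Ks=t\}$ is a union of cells of order $K+1$. Testing against its indicator function multiplied by $e^*\in B_{E^*}$, and using Lemma~\ref{lem-operations}(a), we get
\[
|\pi_{K,t}(z)|\le2(K+1)\|z\|.
\]
By a diagonal argument, we may assume that $(\pi_{K,t}(z_n))_n$ converges for all $K$ and $t$.

The differences $y_n=z_{2n}-z_{2n-1}$ form a $V$-set, and $\pi_{K,t}(y_n)\to0$. Choose $f_n\in B_A$ with $f_n(0)=0$ and $|y_n(f_n)|>c$. For each fixed $K$,
\[
y_n(f_n\circ P_K)=\sum_{\emptyset\ne t\subseteq R_K}\langle f_n(t),\pi_{K,t}(y_n)\rangle\longrightarrow0 .
\]
On the other hand, for each fixed $n$, the functional $y_n$ is carried by $R_K$ for all large $K$. After passing to a subsequence, we can therefore choose $K_0<K_1<\cdots$ such that $y_n$ is carried by $R_{K_n}$ and $|y_n(f_n\circ P_{K_{n-1}})|<c/2$.

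By Lemma~\ref{lem-operations}(b), the functions
\[
g_n=\tfrac16\bigl(f_n\circ P_{K_n}-f_n\circ P_{K_{n-1}}\bigr)
\]
form a block sequence. Since $y_n(f_n\circ P_{K_n})=y_n(f_n)$, we have $|y_n(g_n)|>c/12$ for all $n$. This contradicts Lemma~\ref{lem-block}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th-main}
Let $E$ be a real or complex separable Banach space. There are separable Banach spaces $X$ and $Y$, over the same field, such that:
\begin{enumerate}
\item[$(i)$] $X^*$ and $Y^*$ are isometric;
\item[$(ii)$] $X$ has the Schur property and property $(V^*)$;
\item[$(iii)$] there is a contractive projection on $Y$ whose range is isometric to $E$ and whose kernel has the Schur property and property $(V^*)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $X$, $Y$ and $S$ from Theorem~\ref{th-pair}. Part (a) of that theorem is $(i)$. By parts (b) and (c), the seminorm $\|\cdot\|_0$ is equivalent to the norm on $X$ and on $S$. So Proposition~\ref{prop-compact} shows that every $V$-set contained in $X$ or in $S$ is relatively compact. Lemma~\ref{lem-schur} now gives $(ii)$ and $(iii)$.
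\end{proof}

\section{Consequences for the uniqueness of preduals}

Taking $E=C[0,1]$ answers the three questions of the introduction.

\begin{corollary}\label{cor-answer}
There is a separable Banach space $X$ with the Schur property and property $(V^*)$ which is not a unique predual. In particular, $X$ is weakly sequentially complete and contains no copy of $c_0$. Moreover, $X^*$ has an isometric predual which contains every separable Banach space isometrically.
\end{corollary}

Thus none of these four properties of $X$ is determined by the isometric type of $X^*$. Uniqueness also fails when all the competing preduals are required to be weakly sequentially complete.

\begin{corollary}
There is a separable Schur space whose dual has continuum many pairwise non-isomorphic isometric preduals, all separable and weakly sequentially complete.
\end{corollary}

\begin{proof}
Choose distinct numbers $p_n\in(1,\infty)$. Let $X_n$ and $Y_n$ be given by Theorem~\ref{th-main} for $E=\ell_{p_n}$. For $M\subseteq\N$, let $W_M$ be the $\ell_1$-sum of the spaces $Y_n$, $n\in M$, and $X_n$, $n\notin M$.

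The dual of $W_M$ is isometric to the $\ell_\infty$-sum of the spaces $X_n^*$, for every $M$. Weak sequential completeness and the Schur property pass to $\ell_1$-sums. So each $W_M$ is weakly sequentially complete, and $W_\emptyset$ is a Schur space.

It remains to show that $\ell_{p_n}$ embeds in $W_M$ if and only if $n\in M$. One implication is clear. Suppose that $n\notin M$. Each summand of $W_M$ is either a Schur space or the direct sum of a Schur space and some $\ell_{p_m}$ with $m\ne n$. Hence every operator from $\ell_{p_n}$ into a finite sum of these summands is strictly singular. If $\ell_{p_n}$ embedded in $W_M$, a gliding hump argument would produce a sequence in $\ell_{p_n}$ equivalent to the unit vector basis of $\ell_1$. This is impossible, since $\ell_{p_n}$ is reflexive.
\end{proof}

The one-dimensional case of the construction is also of interest.

\begin{corollary}
There is a separable Schur space $X$ with property $(V^*)$ such that $X^*$ admits a linear isometric involution which is not $w^*$-continuous.
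\end{corollary}

\begin{proof}
Let $E$ and all the $E_N$ be the scalar field. Then $X=Z_1$, $Y=Z_0$ and $X^*=A$. Fix $i\in I$ and put $(\tau f)(s)=f(s+i)$. Translation permutes the cells of each order and preserves \eqref{eq-limit}, so $\tau$ is an isometric involution of $A$. Its adjoint maps $X$ onto $Y$, and $X\cap Y=\{0\}$ by Theorem~\ref{th-pair}(b).
\end{proof}

\begin{remark}
By the uniqueness theorems quoted in the introduction, the space $X$ of Corollary~\ref{cor-answer} fails both the Radon--Nikod\'ym property and property $(X)$. It is also not $L$-embedded, by \cite{Pfi}. So the direct sum $X\oplus Y$ in Theorem~\ref{th-pair} cannot be improved to an $\ell_1$-decomposition of the whole of $X^{**}$, which is the exact hypothesis used in \cite{BM}.
\end{remark}

\begin{remark}
Theorem~\ref{th-main} excludes $c_0$ as a subspace of $X$, but it says nothing about finite representability. We do not know whether every Banach space of finite cotype is a unique predual.
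\end{remark}

\end{document}
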